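\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\IH}{\mathbb{H}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\bs}{\backslash}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\mero}{\mathrm{mero}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\hs}{\overline{*}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Duality of Cycle Integrals by Unfolding]{Duality of Cycle Integrals for Orthogonal Groups of Signature $(2,n)$ by Unfolding}
\author{Claude}
\date{Autonomous unpublished manuscript}

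\begin{abstract}
We give a direct proof of Kiefer's duality between cycle integrals of meromorphic modular forms and of locally harmonic Maass forms in signature $(2,n)$. Both sides unfold to sums over the same pairs of vectors, and the summands agree by Legendre's duplication formula. The proof needs no differential equation, no Stokes argument and no regularized inner product. We also establish the convergence of the cycle integrals, correct the constant, and show that both sides vanish for even $n \geq 4$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The locally harmonic Maass forms of Bringmann, Kane and Kohnen \cite{BKK} and H\"ovel \cite{Hoevel} are modular forms with jumps along geodesics. Their derivatives at CM points compute cycle integrals of the meromorphic modular forms studied by Bengoechea \cite{Bengoechea}, and this underlies the rationality results of \cite{ABS}, \cite{LS}. An analogous duality for Hilbert modular surfaces was found by Alfes, Depouilly, Kiefer and Schwagenscheidt \cite{ADKS}. Its extension to signature $(2,n)$ is the main result of Kiefer's paper \cite{Kiefer}.

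The proofs in \cite{ADKS}, \cite{Kiefer} evaluate a regularized Petersson inner product in two ways by Stokes' theorem. For this one has to show that the locally harmonic Maass form is a $\xi$-preimage of a cusp form of Oda \cite{Oda}, to analyze its singularity, to construct polar harmonic Maass forms, and to prove an orthogonality theorem. The purpose of this paper is to show that none of these steps is needed, since the two sides can be compared directly from their definitions.

Let us state the result. Let $L$ be an even lattice of signature $(2,n)$, $n \geq 1$, with quadratic form $q$, let $\Gamma \subseteq O^+(L)$ be a neat congruence subgroup and let $\kappa > n$ be an integer. A rational vector $\mu$ with $q(\mu) > 0$ gives a real analytic cycle $C_\mu$ and a locally harmonic Maass form $\Omega_\mu^{\cusp}$ of weight $-\kappa$. A rational vector $\nu$ with $q(\nu) < 0$ gives an algebraic cycle $T_\nu$ and a meromorphic modular form $\omega_\nu^{\mero}$ of weight $\kappa$. These objects and the cycle integrals $\delta_{C_\mu}$, $\delta_{T_\nu}$ are defined in Section~\ref{sec:Setup}. Put
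\begin{equation}\label{eq:Constant}
C_{n,\kappa} = \frac{i^{n-1} \pi^{\frac n2}\, \Gamma(\kappa - \frac n2)}{4^\kappa\, \Gamma(\kappa)} \quad (n \neq 2), \qquad\qquad C_{2,\kappa} = \frac{2\pi i}{8^\kappa (\kappa - 1)}.
\end{equation}

\begin{thm}[see Theorem \ref{thm:Duality}]
If the images of $C_\mu$ and $T_\nu$ modulo $\Gamma$ are disjoint, then both cycle integrals below converge and
$$C_{n,\kappa}\, \delta_{C_\mu}(\omega_\nu^{\mero}) = \delta_{T_\nu}(\Omega_\mu^{\cusp}).$$
\end{thm}

Both sides unfold to sums over the $\Gamma$-orbits in $\Gamma\mu \times \Gamma\nu$. The summand on the left is a volume times an integral over $\IR$. The summand on the right is the same volume times the integral of a Taylor coefficient over $\IR^{n-1}$. A binomial expansion turns both into beta integrals, and these match. The remaining work concerns the cusps, which are not examined in \cite{Kiefer}. As the method evaluates both sides, it also yields the following

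\begin{cor}[see Corollary \ref{cor:Value}]
For even $n \geq 4$ both sides of the duality are zero. The same holds for $n = 2$ if the two cycles have no common cusp.
\end{cor}

\begin{rem}
The constant \eqref{eq:Constant} differs from the one printed in the arXiv version of \cite[Section 4.2]{Kiefer}. One reason is that the integrals of $y_j'\, dy_2' \cdots \widehat{dy_j'} \cdots dy_n'$ over a sphere are discarded there, although up to sign they equal the volume of the ball. Corollary~\ref{cor:Value} shows that for odd $n$ and even $\kappa$ no value other than \eqref{eq:Constant} is possible. For $n = 2$ only common cusps contribute, and they produce $2^{1-\kappa}$ times the general expression.
\end{rem}

Termwise integration of a Poincar\'e series over a cycle is a classical method. For $n = 1$ the closest earlier work is that of L\"obrich and Schwagenscheidt \cite[Section 4]{LS}, who write the locally harmonic Maass form as a cycle integral of Petersson's Poincar\'e series. Integrals of Green's functions over hyperbolic hypersurfaces are evaluated as series in \cite{AFHI}. Our treatment of the cusps for $n = 2$ is modeled on Zagier's treatment of the split hyperbolic terms in the Eichler--Selberg trace formula \cite{Zagier}.

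\subsection{Outlook}

The duality is intended in \cite{Kiefer} as a step towards rationality results. For disjoint cycles and $n \geq 3$, the corollary reduces this question to odd $n$. For even $n \geq 4$, a nonzero value can only come from intersecting cycles. These require a regularization, which we do not consider.

\subsection{Outline}

Section~\ref{sec:Setup} contains the definitions and coordinates on the two cycles. In Section~\ref{sec:Pair} we compute the contribution of one pair of vectors. In Section~\ref{sec:Duality} we sum over all pairs. From \cite{Kiefer} we take only definitions.

\section{Orthogonal Modular Forms and Cycle Integrals}\label{sec:Setup}

\subsection{Orthogonal Upper Half Plane}

Let $V = L \otimes \IQ$ with bilinear form $(\cdot,\cdot)$. We abbreviate $x \cdot y = \frac12 (x,y)$, so that $x \cdot x = q(x)$. As in \cite{Kiefer}, fix isotropic $e, e' \in V$ with $(e,e') = 1$ and an orthogonal basis $b_1, \ldots, b_n$ of $\langle e, e' \rangle^\perp \otimes \IR$ with $q(b_1) = 1$ and $q(b_j) = -1$ for $j > 1$. Put
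$$\IH_n = \Big\{ Z = X + iY = \sum z_j b_j \ \Big\vert\ q(Y) > 0,\ y_1 > 0 \Big\}, \qquad \psi = \psi(Z) = Z - q(Z) e + e'.$$
The real and imaginary parts of $\psi / \sqrt{q(Y)}$ are an orthonormal basis of a positive plane $Z^+ \subseteq V(\IR)$, whose complement we call $Z^-$. This identifies $\IH_n$ with the space of positive planes, on which $G = O^+(V(\IR))$ acts transitively. For $\lambda \in V(\IR)$, with projections $\lambda_{Z^\pm}$, we set
$$a_\lambda = \frac{\lambda \cdot \psi}{\sqrt{q(Y)}}, \qquad u_\lambda = \lvert a_\lambda \rvert^2 = q(\lambda_{Z^+}).$$
We use the invariant metric that equals $\sum \lvert dz_j \rvert^2$ at $ib_1$. In terms of a local orthonormal basis $w_1, w_2$ of $Z^+$ it is
\begin{equation}\label{eq:Metric}
-q\big((dw_1)_{Z^-}\big) - q\big((dw_2)_{Z^-}\big).
\end{equation}
The volume form of a submanifold $M$ is denoted by $dV_M$. Let $\langle \cdot, \cdot \rangle$ be the invariant hermitian product on $(0,1)$-forms for which the $d\overline{z}_j$ are orthonormal at $ib_1$. The antilinear operator $\hs$ from $(0,1)$-forms to $(n,n-1)$-forms is given by $\alpha \wedge \hs \beta = 2^{-n} \langle \alpha, \beta \rangle\, dV_{\IH_n}$.

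\subsection{Real Analytic and Algebraic Cycles}

For $q(\mu) > 0 > q(\nu)$ let
$$C_\mu = \{ Z \in \IH_n \mid \mu \in Z^+ \}, \qquad T_\nu = \{ Z \in \IH_n \mid \nu \in Z^- \}.$$
In this subsection we scale the vectors so that $q(\mu) = 1$ and $q(\nu) = -1$. To the pair $\mu, \nu$ we attach
$$s = \mu \cdot \nu, \qquad c = \sqrt{1 + s^2}, \qquad U = \mu^\perp \cap \nu^\perp.$$
The space $U$ has signature $(1,n-1)$. Its positive lines $\IR w_0$, $q(w_0) = 1$, form a hyperbolic space $D_U$ of dimension $n-1$, with volume element $dw_0$. A point has volume $1$. If $s = 0$, then the plane $\IR\mu \oplus \IR w_0$ lies on both cycles.

\begin{lem}\label{lem:Coordinates}
Both cycles fiber over $D_U$, equivariantly for the joint stabilizer of $\mu$ and $\nu$.
\begin{enumerate}[(i)]
\item The fibers of $C_\mu$ have a coordinate $t \in \IR$ with
$$a_\nu / a_\mu = s + it, \qquad dV_{C_\mu} = c^{1-n} (c^2 + t^2)^{\frac n2 - 1}\, dt\, dw_0.$$
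\item The fibers of $T_\nu$ are Euclidean spaces, with a coordinate $x \in \IR^{n-1}$ such that
$$u_\mu = c^2 + \lvert x \rvert^2, \qquad dV_{T_\nu} = c^{1-n}\, dx\, dw_0.$$
\end{enumerate}
\end{lem}

\begin{proof}
(i) On $C_\mu$ the vector $\psi$ is proportional to $\mu + iw$, where $w$ runs through one sheet of the hyperboloid $q(w) = 1$ in $\mu^\perp$. Write $\nu = s\mu + c\nu_0$ and $w = w_0 \cosh\tau - \nu_0 \sinh\tau$. The metric \eqref{eq:Metric} is the hyperbolic one, with volume $\cosh^{n-1}\tau\, d\tau\, dw_0$. Now take $t = \nu \cdot w = c \sinh\tau$.

(ii) Write $\mu = -s\nu + c\mu_0$, so that $\nu^\perp = \IR\mu_0 \oplus U$. For $n = 1$ this is the only point of $T_\nu$. For $n > 1$, a positive plane in $\nu^\perp$ meets $U$ in a line $\IR w_0$. It is therefore spanned by $w_0$ and $\mu_0 \cosh\tau + \eta \sinh\tau$, where $\tau \geq 0$ and $\eta$ is a unit tangent vector of $D_U$ at $w_0$. Hence $u_\mu = c^2 \cosh^2\tau$. Complete $\eta$ to an orthonormal tangent frame by vectors $\eta_j$, and write $\alpha\eta + \sum \alpha_j \eta_j$ and $\alpha w_0 + \sum \alpha_j' \eta_j$ for the differentials of $w_0$ and $\eta$. Then \eqref{eq:Metric} reads
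$$d\tau^2 + \cosh^2\tau\, \alpha^2 + \sum \alpha_j^2 + \sinh^2\tau \sum \alpha_j'^2,$$
with volume $\cosh\tau \sinh^{n-2}\tau\, d\tau\, d\eta\, dw_0$. Now take $x = c\, \eta \sinh\tau$.
\end{proof}

We also need polar coordinates around $T_\nu$. Let $Z_0 \in T_\nu$ and $z = \psi(Z_0)/\sqrt{q(Y_0)}$. The \emph{normal disc} at $Z_0$ consists of the points where $\psi/\sqrt{q(Y)}$ equals, up to a factor of modulus one,
\begin{equation}\label{eq:Disc}
\frac{z + 2\zeta\nu + \zeta^2 \overline{z}}{1 - \lvert \zeta \rvert^2}, \qquad \zeta = e^{i\theta} \tanh(r/2).
\end{equation}
For $\theta = 0$ this vector is $\cosh r \Re z + \nu \sinh r + i \Im z$, which describes a unit speed geodesic normal to $T_\nu$. Rotating $Z_0^+$ changes $\theta$. Thus $r$ is the distance from $T_\nu$, and $u_\nu = \sinh^2 r$. The stabilizer of $\nu$ in $G$ is transitive on the tube $S_r$ of radius $r$, so
\begin{equation}\label{eq:TubeVolume}
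dV_{\IH_n} = J(r)\, dr\, d\theta\, dV_{T_\nu}, \qquad J(r) = r + O(r^2).
\end{equation}
We orient $S_r$ as the boundary of its interior.

\subsection{Modular Forms and Cycle Integrals}

From now on $\mu$ and $\nu$ are positive multiples of rational vectors, with $q(\mu) > 0 > q(\nu)$. The forms of \cite{Kiefer} are
$$\omega_\nu^{\mero} = \sum_{\lambda \in \Gamma\nu} (\lambda, \psi)^{-\kappa}, \qquad \Omega_\mu^{\cusp} = \sum_{\lambda \in \Gamma\mu} \tilde{p}_Z(\lambda),$$
where, with the Gauss hypergeometric function $F$,
$$\tilde{p}_Z(\lambda) = -\frac{(\lambda,\psi)^{\kappa-1}\, u_\lambda^{\frac n2 - \kappa}}{4^\kappa (\kappa - \frac n2) \lvert q(\lambda_{Z^-}) \rvert^{\frac n2}}\, F\Big(1 - \frac n2, \kappa - \frac n2; \kappa - \frac n2 + 1; \frac{q(\lambda)}{u_\lambda}\Big)\, q(Y)\, \hs\, \db\, \frac{(\lambda, \overline{\psi})}{q(Y)}.$$
(In \cite{Kiefer} the operator $\hs$ and the scalar factor each carry an additional sign $(-1)^n$.) The first cycle integral is
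$$\delta_{C_\mu}(h) = q(\mu)^{\frac n2 - \kappa} \int_{\Gamma_\mu \bs C_\mu} h(Z) (\mu, \psi)^{\kappa - n}\, dZ, \qquad dZ = dz_1 \wedge \ldots \wedge dz_n.$$
On $C_{b_1} = \{(iy_1, x_2, \ldots, x_n)\}$ we have $(b_1,\psi)^{-n} dZ = i (2iy_1)^{-n} dy_1\, dx_2 \cdots dx_n$. The form $(\mu,\psi)^{-n} dZ$ is $G$-equivariant up to sign, and we orient $C_\mu$ so that
\begin{equation}\label{eq:Orientation}
(\mu,\psi)^{-n}\, dZ = i^{1-n} 2^{-n}\, dV_{C_\mu} \qquad \text{for } q(\mu) = 1.
\end{equation}
The second cycle integral is defined, for an $(n,n-1)$-form $H$ of weight $-\kappa$, by
$$\delta_{T_\nu}(H) = \int_{\Gamma_\nu \bs T_\nu} H \vert_{T_\nu}, \qquad H \vert_{T_\nu} = \lim_{r \to 0} \oint_r \frac{H}{(\nu,\psi)^\kappa},$$
where $\oint_r$ is integration over the circles of the fibration $S_r \to T_\nu$.

\begin{rem}
In \cite[Section 5.3]{Kiefer} the circles are written in coordinates. Since $H\vert_{T_\nu}$ has to descend to $\Gamma_\nu \bs T_\nu$, we take them in the normal discs, which are permuted by $\Gamma_\nu$. The proof in \cite{Kiefer} uses $\delta_{T_\nu}$ as a limit of integrals over $\Gamma_\nu \bs S_r$. We check in Remark~\ref{rem:Tubes} that this gives the same number.
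\end{rem}

Both sides of the duality are homogeneous of degree $-\kappa$ in $\mu$ and in $\nu$. \emph{We therefore assume $q(\mu) = 1$ and $q(\nu) = -1$ for the rest of the paper.}

\section{The Contribution of a Single Pair}\label{sec:Pair}

For $s \neq 0$ we define
$$f_s(t) = (s + it)^{-\kappa}, \qquad g_s(\rho) = \frac{(-\partial_s)^{\kappa-1}}{(\kappa-1)!} \big( s\, \phi(s^2 + \rho^2) \big),$$
where
\begin{equation}\label{eq:Phi}
\phi(R) = \frac1R \int_0^1 (1 - y)^{\kappa - \frac n2 - 1} \Big( 1 + \frac yR \Big)^{\frac n2 - 1} dy.
\end{equation}
As $R\phi(R)$ is holomorphic in $1/R$ on $\IC \setminus (-\infty,-1]$, we have $\phi^{(k)}(R) \ll \lvert R \rvert^{-1-k}$ on every half plane $\Re R \geq R_0 > 0$.

\subsection{Restriction to the Algebraic Cycle}

\begin{lem}\label{lem:Residue}
Let $\lvert s \rvert \geq s_0 > 0$, let $Z_0 \in T_\nu$ and write $u_\mu(Z_0) = c^2 + \rho^2$. Then $g_s(\rho) \ll u_\mu(Z_0)^{-\kappa/2}$, and for small $r$ we have at $Z_0$
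$$\oint_r \frac{\tilde{p}_Z(\mu)}{(\nu,\psi)^\kappa} = \frac{2\pi}{2^n 8^\kappa} \Big( g_s(\rho) + O\big(r\, u_\mu(Z_0)^{-\kappa/2}\big) \Big)\, dV_{T_\nu}.$$
The range of $r$ and the implied constants depend only on $n$, $\kappa$ and $s_0$.
\end{lem}

\begin{proof}
We have $\db u_\lambda = (\lambda \cdot \psi)\, \big(\lambda \cdot \db(\overline{\psi}/q(Y))\big)$. Together with Euler's integral $F(a,b;b+1;w) = b \int_0^1 y^{b-1} (1 - wy)^{-a}\, dy$, see \cite[15.6.1]{NIST}, this gives
\begin{equation}\label{eq:Kernel}
\frac{\tilde{p}_Z(\mu)}{(\nu,\psi)^\kappa} = -(4 \overline{a}_\mu a_\nu)^{-\kappa}\, \phi(u_\mu - 1)\, \hs\, \db u_\mu.
\end{equation}
At $Z = ib_1$ we have $\db(\overline{\psi}/q(Y)) = i(e - e')\, d\overline{z}_1 + \sum_{j > 1} b_j\, d\overline{z}_j$, and $e - e', b_2, \ldots, b_n$ is an orthonormal basis of $Z^-$. Hence, at this point and by invariance everywhere,
\begin{equation}\label{eq:Product}
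\langle \db u_\nu, \db u_\mu \rangle = -\overline{a}_\mu a_\nu\, (\mu_{Z^-} \cdot \nu_{Z^-}).
\end{equation}

On the normal disc \eqref{eq:Disc}, the space $Z^-$ is the orthogonal sum of the fixed space $Z_0^- \cap \nu^\perp$ and the line through
$$N = \frac{(1 + \lvert\zeta\rvert^2)\nu + \overline{\zeta} z + \zeta \overline{z}}{1 - \lvert\zeta\rvert^2}, \qquad q(N) = -1.$$
Put $A = \mu \cdot z$, so that $\lvert A \rvert^2 = u_\mu(Z_0) = 1 + s^2 + \rho^2$, and
$$P = A + 2s\zeta + \overline{A}\zeta^2, \qquad \sigma = \mu \cdot N = \frac{(1 + \lvert\zeta\rvert^2) s + \overline{\zeta} A + \zeta \overline{A}}{1 - \lvert\zeta\rvert^2}.$$
Then
$$u_\mu - 1 = \sigma^2 + \rho^2, \qquad \mu_{Z^-} \cdot \nu_{Z^-} = \sigma \cosh r, \qquad \overline{a}_\mu a_\nu = \frac{-2\zeta\overline{P}}{(1 - \lvert\zeta\rvert^2)^2}.$$
Since $du_\nu = 2 \sinh r \cosh r\, dr$, formula \eqref{eq:Product} says that
$$2 \sinh r\, dr \wedge \hs\, \db u_\mu = -2^{-n}\, \overline{a}_\mu a_\nu\, \sigma\, dV_{\IH_n}.$$
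By \eqref{eq:TubeVolume}, the restriction of \eqref{eq:Kernel} to $S_r$ is therefore
\begin{equation}\label{eq:OnTube}
\frac{m(r)}{2^n 8^\kappa}\, (-\zeta)^{1-\kappa} E(\zeta)\, d\theta\, dV_{T_\nu}, \qquad E = \overline{P}^{\,1-\kappa}\, \sigma\, \phi(\sigma^2 + \rho^2),
\end{equation}
where $m(r) = 1 + O(r)$ is a function of $r$ alone.

For $\lvert\zeta\rvert$ small in terms of $s_0$ we have $\lvert P \rvert^2 \asymp \sigma^2 + \rho^2 \asymp \lvert A \rvert^2$, and all derivatives of $P$ and $\sigma$ are $O(\lvert A \rvert)$. So $E$ and its derivatives up to order $\kappa$ are $O(\lvert A \rvert^{-\kappa})$. Replace $E$ by its Taylor polynomial of degree $\kappa - 1$ in $\zeta, \overline{\zeta}$, with error $O(r^\kappa \lvert A \rvert^{-\kappa})$. Only the monomial $\zeta^{\kappa-1}$ survives the integration over $\theta$. To find its coefficient we formally put $\overline{\zeta} = 0$, which turns $\overline{P}$ into $\overline{A}$ and $\sigma$ into $s + \zeta\overline{A}$. The powers of $\overline{A}$ cancel, and the coefficient is $(-1)^{\kappa-1} g_s(\rho)$.
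\end{proof}

\subsection{Two Beta Integrals}

\begin{lem}\label{lem:Beta}
For real $s \neq 0$ let $I(s) = \int_\IR f_s(t) (1 + s^2 + t^2)^{\frac n2 - 1}\, dt$. Then
$$\int_{\IR^{n-1}} g_s(\lvert x \rvert)\, dx = \frac{2^{\kappa-1} \pi^{\frac n2 - 1}\, \Gamma(\kappa - \frac n2)}{\Gamma(\kappa)}\, I(s).$$
\end{lem}

\begin{proof}
Both sides are multiplied by $(-1)^\kappa$ under $s \mapsto -s$. Both are holomorphic in the sector $\lvert \arg s \rvert < \frac\pi4$, where the integrands are locally uniformly $O((1 + \lvert x \rvert)^{-\kappa})$ and $O((1 + \lvert t \rvert)^{n-2-\kappa})$. So we may assume $s > 1$.

For $\Re\beta > \frac{1-\kappa}{2}$ put $D(\beta) = (2s)^{1-\kappa-2\beta}\, \Gamma(2\beta + \kappa - 1)/\Gamma(\beta)$. Then
\begin{align}
\int_\IR (s + it)^{-\kappa-\beta} (s - it)^{-\beta}\, dt &= \frac{2\pi}{\Gamma(\beta + \kappa)}\, D(\beta), \label{eq:Beta1} \\
\int_{\IR^{n-1}} (-\partial_s)^{\kappa-1} \frac{s}{(s^2 + \lvert x \rvert^2)^{\beta + \frac n2}}\, dx &= \frac{2^\kappa \pi^{\frac n2}}{\Gamma(\beta + \frac n2)}\, D(\beta). \label{eq:Beta2}
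\end{align}
The first formula is Cauchy's beta integral \cite[5.12.8]{NIST}. In the second, both sides are holomorphic in $\beta$, so we may take $\beta > 0$ and integrate before differentiating. The integral is $\pi^{\frac{n-1}{2}} s^{-2\beta}\, \Gamma(\beta + \frac12)/\Gamma(\beta + \frac n2)$, and the derivatives contribute $s^{1-\kappa}\, \Gamma(2\beta + \kappa - 1)/\Gamma(2\beta)$. Now \eqref{eq:Beta2} is the duplication formula $\Gamma(\beta)\Gamma(\beta + \frac12) = 2^{1-2\beta} \sqrt{\pi}\, \Gamma(2\beta)$.

Let $\beta_j = j + 1 - \frac n2$, which exceeds $\frac{1-\kappa}{2}$ for all $j \geq 0$. For $R > 1$ the binomial theorem and \eqref{eq:Phi} give
\begin{align*}
(1 + R)^{\frac n2 - 1} &= \sum_{j \geq 0} \binom{\frac n2 - 1}{j} R^{-\beta_j}, \\
\phi(R) &= \Gamma\Big(\kappa - \frac n2\Big) \sum_{j \geq 0} \binom{\frac n2 - 1}{j} \frac{\Gamma(\beta_j + \frac n2)}{\Gamma(\beta_j + \kappa)}\, R^{-\beta_j - \frac n2}.
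\end{align*}
Insert these with $R = s^2 + t^2$ and $R = s^2 + \lvert x \rvert^2$, respectively. The $j$th terms of the integrands are $O((j+1)^\kappa s^{-2j})$ times the majorants above, so we can integrate termwise. By \eqref{eq:Beta1} and \eqref{eq:Beta2} the two sides agree term by term.
\end{proof}

\section{The Duality Theorem}\label{sec:Duality}

\subsection{An Estimate at the Cusps}

Let $\lVert \lambda \rVert_Z^2 = q(\lambda_{Z^+}) - q(\lambda_{Z^-}) = 2u_\lambda - q(\lambda)$. For isotropic $\ell, \ell' \in V$ with $(\ell,\ell') = 1$, let $h_y \in G$ multiply $\ell$ by $y$, divide $\ell'$ by $y$ and fix their orthogonal complement.

\begin{lem}\label{lem:Count}
Let $\lambda$ run through $\Gamma\mu$ or $\Gamma\nu$ and let $K \subseteq \IH_n$ be compact. Uniformly for $y \geq 1$ and $Z \in h_y K$ we have
$$\sum_{(\lambda,\ell) \neq 0} \lVert \lambda \rVert_Z^{-\kappa} \ll y^{-\frac12}, \qquad\qquad \sum_{(\lambda,\ell) = 0} \lVert \lambda \rVert_Z^{-\kappa} \ll y.$$
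In particular, $\sum \lVert \lambda \rVert_Z^{-\kappa}$ converges locally uniformly.
\end{lem}

\begin{proof}
After rescaling the orbit, $\lambda = \alpha\ell + \alpha'\ell' + \lambda_0$ with integers $\alpha, \alpha'$ and with $\lambda_0$ in a fixed lattice of rank $n$. Here $\alpha\alpha' + q(\lambda_0) = m$ for a fixed $m \neq 0$, and
$$1 \ll \lVert \lambda \rVert_Z \asymp \lvert\alpha\rvert/y + y\lvert\alpha'\rvert + \lvert\lambda_0\rvert.$$
We count the $\lambda$ with $\lVert \lambda \rVert_Z \leq X$. There are $O(X^n)$ choices of $\lambda_0$, of which $O(X^{n-1})$ satisfy $q(\lambda_0) = m$. Thus $O(yX^n)$ vectors have $\alpha' = 0$. Vectors with $\alpha' \neq 0$ exist only for $X \gg y$. Of these, $O(X^n)$ have $\alpha = 0$, and by the divisor bound $O(X^{n + \frac12})$ have $\alpha \neq 0$. Now sum over dyadic $X$ and use $\kappa \geq n + 1$.
\end{proof}

Let $M$ be one of the hyperbolic spaces $C_\mu$ or, if $n = 2$, $T_\nu$, and let $\Gamma_M$ be $\Gamma_\mu$ or $\Gamma_\nu$. By reduction theory \cite{Borel}, $\Gamma_M \bs M$ is the union of a compact set and finitely many cusps. Each cusp is the image of $\bigcup_{y \geq 1} h_y K$, where $\ell, \ell'$ are orthogonal to $\mu$, respectively $\nu$, and $K$ is a compact part of a horosphere at $\ell$. The volume element there is $y^{-n}\, dy\, dV_K$.

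\subsection{Proof of the Duality}

For finite sums $\Omega^{\cusp} = \sum \alpha_\mu \Omega_\mu^{\cusp}$ and $\omega^{\mero} = \sum \alpha_\nu \omega_\nu^{\mero}$, the cycles $C(\Omega^{\cusp})$ and $T(\omega^{\mero})$ consist of the $\Gamma$-translates of the $C_\mu$ and $T_\nu$ that occur. The associated cycle integrals are $\sum \alpha_\mu \delta_{C_\mu}$ and $\sum \alpha_\nu \delta_{T_\nu}$.

\begin{thm}\label{thm:Duality}
Let $n \geq 1$ and $\kappa > n$. If $C(\Omega^{\cusp})$ and $T(\omega^{\mero})$ are disjoint, then
$$C_{n,\kappa}\, \delta_{C(\Omega^{\cusp})}(\omega^{\mero}) = \delta_{T(\omega^{\mero})}(\Omega^{\cusp})$$
with the constant \eqref{eq:Constant}, and both cycle integrals converge absolutely.
\end{thm}

\begin{proof}
Both sides are bilinear, so we consider $\Omega_\mu^{\cusp}$ and $\omega_\nu^{\mero}$. The invariants $s$ of the pairs in $\Gamma\mu \times \Gamma\nu$ lie in a discrete subgroup of $\IR$ and are nonzero by assumption. Hence $\lvert s \rvert \geq s_0 > 0$ for all pairs. By \eqref{eq:Orientation} and Lemmas~\ref{lem:Coordinates} and~\ref{lem:Residue},
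\begin{align}
\delta_{C_\mu}(\omega_\nu^{\mero}) &= \frac{i^{1-n}}{2^n} \int_{\Gamma_\mu \bs C_\mu} \sum_{\lambda \in \Gamma\nu} f_s(t)\, dV_{C_\mu}, \label{eq:Left} \\
\delta_{T_\nu}(\Omega_\mu^{\cusp}) &= \frac{2\pi}{2^n 8^\kappa} \int_{\Gamma_\nu \bs T_\nu} \sum_{\lambda \in \Gamma\mu} g_s(\lvert x \rvert)\, dV_{T_\nu}. \label{eq:Right}
\end{align}
Here $s, t$ belong to the pair $\mu, \lambda$ in the first line, and $s, x$ belong to the pair $\lambda, \nu$ in the second. All summands are $O(\lVert \lambda \rVert_Z^{-\kappa})$, and the error terms of Lemma~\ref{lem:Residue} are $O(r \lVert \lambda \rVert_Z^{-\kappa})$. So Lemma~\ref{lem:Count} justifies taking the limit $r \to 0$ inside the sum.

The sets $\Gamma_\mu \bs \Gamma\nu$ and $\Gamma_\nu \bs \Gamma\mu$ are both in natural bijection with
$$\mathcal{P} = \Gamma \bs (\Gamma\mu \times \Gamma\nu).$$
For a class in $\mathcal{P}$ let $v$ be the volume of the quotient of $D_U$ by the stabilizer of the pair in $\Gamma$. This stabilizer acts freely because $\Gamma$ is neat.

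\medskip
\emph{The case $n \neq 2$.} Unfolding and Lemma~\ref{lem:Coordinates} give
\begin{align}
\delta_{C_\mu}(\omega_\nu^{\mero}) &= \frac{i^{1-n}}{2^n} \sum_{\mathcal{P}} v\, c^{1-n} I(s), \label{eq:Unfolded} \\
\delta_{T_\nu}(\Omega_\mu^{\cusp}) &= \frac{2\pi}{2^n 8^\kappa} \sum_{\mathcal{P}} v\, c^{1-n} \int_{\IR^{n-1}} g_s(\lvert x \rvert)\, dx, \nonumber
\end{align}
and the theorem follows from Lemma~\ref{lem:Beta}.

To justify the unfolding, note that $\sum \lvert f_s(t) \rvert$ is integrable over $\Gamma_\mu \bs C_\mu$ by Lemma~\ref{lem:Count}. Indeed, for $n \geq 3$ we have $\int_1^\infty y^{1-n}\, dy < \infty$. For $n = 1$ only the first sum of that lemma occurs, since $q \geq 0$ on $\ell^\perp$. As $\lvert f_s(t) \rvert \geq (c^2 + t^2)^{-\kappa/2}$, Tonelli's theorem gives $\sum_{\mathcal{P}} v\, c^{-\kappa} < \infty$. As $g_s(\lvert x \rvert) \ll (c^2 + \lvert x \rvert^2)^{-\kappa/2}$, this series also majorizes the unfolding of \eqref{eq:Right}.

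\medskip
\emph{The case $n = 2$.} Now $\phi(R) = \frac{1}{(\kappa-1)R}$, so that $(\kappa - 1) g_s = \Re f_s$. Writing $t$ also for the coordinate $x \in \IR$, we see that it suffices to prove
\begin{equation}\label{eq:Split}
\int_{\Gamma_M \bs M} \sum_\lambda k_s(t)\, dV_M = \sum_{\mathcal{P}_0} \frac1c \int_\IR k_s(t) \log(c^2 + t^2)\, dt
\end{equation}
for $(M, k_s) = (C_\mu, f_s)$ and $(T_\nu, \Re f_s)$. Here $\mathcal{P}_0$ consists of the classes for which $U$ contains a rational isotropic line, that is, a common cusp of the two cycles. Indeed, $\Im f_s$ is odd, so the right hand side is the same in both cases, and comparing \eqref{eq:Left} with \eqref{eq:Right} gives the constant $C_{2,\kappa}$.

By the proof of Lemma~\ref{lem:Coordinates}, $M$ is a hyperbolic plane and $t = c \sinh\tau$, where $\tau$ is the signed distance from the geodesic joining the two isotropic lines of $U$. Note that $\int_\IR k_s(t)\, dt = 0$. Choose a $\Gamma_M$-invariant family of disjoint horodiscs at the cusps $\ell$ of $M$, and inside the horodisc at $\ell$ delete the summands with $(\lambda,\ell) = 0$.

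This does not change the integral. To see this, take a coordinate $x + iy$ on $M$ in which $\ell = \infty$ has width one. A deleted summand has $t = \pm c(x - x_\lambda)/y$. The sum over its integer translates differs from $\frac yc \int k_s = 0$ by at most $\int \lvert k_s' \rvert \ll c^{-\kappa}$, and it has mean zero in $x$. The bounds $c^{-\kappa}$ are summable over the representatives with $0 \leq x_\lambda < 1$ by Lemma~\ref{lem:Count}, since these satisfy $\lVert \lambda \rVert \ll c$ at the point $i$. So the deleted part is bounded and has integral zero.

The remaining series can be unfolded by the first estimate of Lemma~\ref{lem:Count}. A class outside $\mathcal{P}_0$ contributes $\frac vc \int k_s = 0$. For a class in $\mathcal{P}_0$ the stabilizer is trivial, since an isotropic binary lattice has a finite orthogonal group. We thus integrate over $M$ minus the horodiscs at the two ends of the geodesic. Put the ends at $\infty$ and $0$, so that the horodiscs are $y > y_1$ and $y > y_2 (x^2 + y^2)$. The ray at distance $\tau$ lies outside them for
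$$(y_2 \cosh\tau)^{-1} \leq \lvert x + iy \rvert \leq y_1 \cosh\tau.$$
Hence $w_0$ runs through an interval of length $\log(y_1 y_2 \cosh^2\tau) = \log(c^2 + t^2) + \mathrm{const}$. The constant contributes zero, which proves \eqref{eq:Split}.
\end{proof}

\subsection{Complements}

The statements of this subsection are not needed for the proof above.

\begin{cor}\label{cor:Value}
Assume that $\Gamma C_\mu$ and $\Gamma T_\nu$ are disjoint. For $n \neq 2$ we have
$$\delta_{C_\mu}(\omega_\nu^{\mero}) = (2i)^{1-n} \sin\Big(\frac{\pi n}{2}\Big) \sum_{\mathcal{P}} \sgn(s)^\kappa\, v\, c^{1-n} \int_c^\infty \frac{(y^2 - c^2)^{\frac n2 - 1}}{(\lvert s \rvert + y)^\kappa}\, dy.$$
This vanishes for even $n$, and it is nonzero for odd $n$ and even $\kappa$. For $n = 2$ we have
$$\delta_{C_\mu}(\omega_\nu^{\mero}) = \frac{\pi i}{2(\kappa - 1)} \sum_{\mathcal{P}_0} \frac{\sgn(s)^\kappa}{c\, (\lvert s \rvert + c)^{\kappa-1}}.$$
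\end{cor}

\begin{proof}
By parity it is enough to evaluate the integrals in \eqref{eq:Unfolded} and \eqref{eq:Split} for $s > 0$. Then $f_s$ is holomorphic in the lower half plane, and we wrap the path around the cut $t = -iy$, $y \geq c$. On its right and left sides $c^2 + t^2$ has argument $-\pi$ and $\pi$, respectively, which gives both formulas.
\end{proof}

\begin{rem}\label{rem:Tubes}
Under the same assumption,
$$\delta_{T_\nu}(\Omega_\mu^{\cusp}) = \lim_{r \to 0} \int_{\Gamma_\nu \bs S_r} \frac{\Omega_\mu^{\cusp}}{(\nu,\psi)^\kappa}.$$
For $n \neq 2$ this follows from \eqref{eq:OnTube} and Lemma~\ref{lem:Residue}, because we have shown that $\sum_{\lambda \in \Gamma\mu} u_\lambda^{-\kappa/2}$ is integrable over $\Gamma_\nu \bs T_\nu$.

For $n = 2$ the tube integral is to be read as an improper integral, with the base $\Gamma_\nu \bs T_\nu$ truncated along horocycles. We make no claim about other truncations at a common cusp. Put $\varepsilon = \lvert\zeta\rvert$ and $w = \zeta\overline{A}$ in \eqref{eq:OnTube}. Then
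$$\zeta\overline{P} = w + 2s\varepsilon^2 + \varepsilon^2\overline{w}, \qquad \sigma = s \cosh r + \frac{w + \overline{w}}{1 - \varepsilon^2}, \qquad \lvert w \rvert^2 = \varepsilon^2(c^2 + t^2).$$
Expand $(\zeta\overline{P})^{1-\kappa}$ around $w$, and $(\sigma \pm it)^{-1}$ around $s \cosh r \pm it$. For small fixed $r$ this writes the circle integral as a series, dominated by a multiple of $\lvert A \rvert^{-\kappa}$, in the functions $(c^2 + t^2)^j (s \cosh r \pm it)^{-k}$ with $k \geq \kappa + 2j$. Each of these has integral zero over $t \in \IR$. So the deleted summands again integrate to zero over every closed horocycle, and dominated convergence applies to the rest.
\end{rem}

\begin{thebibliography}{ADKS24}

\bibitem[ABS20]{ABS}
C. Alfes-Neumann, K. Bringmann, M. Schwagenscheidt, \emph{On the rationality of cycle integrals of meromorphic modular forms}, Math. Ann. 376 (2020).

\bibitem[ADKS24]{ADKS}
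C. Alfes, B. Depouilly, P. Kiefer, M. Schwagenscheidt, \emph{Cycle integrals of meromorphic Hilbert modular forms}, arXiv:2406.03465.

\bibitem[AFHI26]{AFHI}
C. Alfes, J. Funke, S. Herrero, \"O. Imamo\=glu, \emph{Traces of Green's functions on $\IH^q$ over point-hypersurface pairs}, arXiv:2610.32825.

\bibitem[Ben15]{Bengoechea}
P. Bengoechea, \emph{Meromorphic analogues of modular forms generating the kernel of Shintani's lift}, Math. Res. Lett. 22 (2015).

\bibitem[BKK15]{BKK}
K. Bringmann, B. Kane, W. Kohnen, \emph{Locally harmonic Maass forms and the kernel of the Shintani lift}, Int. Math. Res. Not. (2015).

\bibitem[Bor69]{Borel}
A. Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, Paris, 1969.

\bibitem[H\"ov12]{Hoevel}
M. H\"ovel, \emph{Automorphe Formen mit Singularit\"aten auf dem hyperbolischen Raum}, Dissertation, TU Darmstadt, 2012.

\bibitem[Kie25]{Kiefer}
P. Kiefer, \emph{Locally and polar harmonic Maass forms for orthogonal groups of signature $(2,n)$}, arXiv:2503.15123.

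\bibitem[LS22]{LS}
S. L\"obrich, M. Schwagenscheidt, \emph{Meromorphic modular forms with rational cycle integrals}, Int. Math. Res. Not. (2022), 312--342.

\bibitem[NIST]{NIST}
F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem[Oda77]{Oda}
T. Oda, \emph{On modular forms associated with indefinite quadratic forms of signature $(2,n-2)$}, Math. Ann. 231 (1977).

\bibitem[Zag76]{Zagier}
D. Zagier, \emph{The Eichler--Selberg trace formula on $\mathrm{SL}_2(\mathbb{Z})$}, appendix to S. Lang, \emph{Introduction to Modular Forms}, Springer, 1976. Correction in \emph{Modular Functions of One Variable VI}, Lecture Notes in Math. 627, Springer, 1977.

\end{thebibliography}

\end{document}
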